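\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Conjecture*}{Conjecture}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\V{\mathcal V}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\N{\mathcal N}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\cH{\mathcal H}
\newcommand\HV{\mathbf H_{\V}}
\newcommand\sym{\mathcal S}
\newcommand\PP{\mathsf P}
\newcommand\QQ{\mathsf Q}
\newcommand\RR{\mathsf R}
\newcommand\TT{\mathsf T}
\newcommand\one{\mathbf 1}
\newcommand\h{\mathfrak h}
\newcommand\opp{\mathrm{opp}}
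\newcommand\num{\mathrm{num}}
\newcommand\st{{\star}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\id{id}

\begin{document}

\title[The Grothendieck group of the Heisenberg category]
{The Grothendieck group of the Heisenberg category of a category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gyenge, Koppensteiner and Logvinenko attached a Heisenberg $2$-category
to a smooth and proper DG category $\V$, and embedded the Heisenberg
algebra of $\V$ into its numerical Grothendieck group. We show that for
every $\V$ the Grothendieck group of its homotopy category is
$\bigoplus_{n,m}K_0(\sym^n\V\otimes\sym^m\V^{\opp})$. For a smooth
projective variety of positive dimension, Karoubi completion adds nothing
and the same formula computes all higher $K$-groups. For a graded
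Kronecker quiver, Karoubi completion adds an infinite-dimensional vector
space. This disproves their conjecture that the Heisenberg algebra is
categorified whenever its Fock space is.
\end{abstract}

\maketitle

\section{Introduction}

Heisenberg algebras act on the cohomology of Hilbert schemes of points
\cite{Gro,Nak} and on the $K$-theory of symmetric quotient stacks
\cite{Krug}. Khovanov \cite{Kh} and Cautis--Licata \cite{CL} lifted such
algebras to categories of planar diagrams. Gyenge, Koppensteiner and
Logvinenko \cite{GKL} then defined a Heisenberg $2$-category $\HV$ for any
smooth and proper DG category $\V$, acting on the symmetric powers
$\sym^N\V$.

The action shows that the Grothendieck group of $\HV$ contains the
Heisenberg algebra. In this paper we ask what else it contains.

\begin{Theorem*}[Summary of the main results]
Before Karoubi completion, the Grothendieck group of $\HV$ is the direct
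sum of the groups $K_0(\sym^n\V\otimes\sym^m\V^{\opp})$. The completion
does not change it for varieties of positive dimension, but it can enlarge
it when $\V$ is generated by two exceptional objects.
\end{Theorem*}

\subsection{Decategorification}

As in \cite[\S4.9]{GKL}, the Grothendieck group of a DG category is that
of its compact derived category. Let $H_\V$ be the Heisenberg algebra of
the lattice $K_0^{\num}(\V)$ and $F_\V=\bigoplus_N F^N_\V$ its Fock space.
The main results of \cite[\S1.3]{GKL} provide injective maps
\[
\pi\colon H_\V\to K_0^{\num}(\HV,\kk),\qquad
\phi\colon F_\V\to\bigoplus_N K_0^{\num}(\sym^N\V,\kk),
\]
and show that $\phi$ is an isomorphism if $\pi$ is. Here
$K_0^{\num}(\HV,\kk)$ is the quotient of $K_0(\HV)\otimes\kk$ by the ideal
generated by the images of the numerically trivial classes on the
symmetric powers \cite[\S6.4]{GKL}.

\begin{Conjecture*}[{\cite[\S1.3 and \S6.4]{GKL}}]
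If $\phi$ is an isomorphism, then so is $\pi$.
\end{Conjecture*}

\subsection{Main results}

Write $\HV(k)=\Hom_{\HV}(N,N+k)$, which is independent of $N$, and set
\[
\K_{n,m}=\Perf(\sym^n\V\otimes\sym^m\V^{\opp}).
\]
The $1$-morphisms $\PP_{b_1}\cdots\PP_{b_n}\QQ_{a_1}\cdots\QQ_{a_m}$ define
functors $\K_{n,m}\to\HV(n-m)$, and so maps
\[
\Xi_i\colon\bigoplus_{n-m=k}K_i(\K_{n,m})\longrightarrow K_i(\HV(k)).
\]
Our first result replaces the embedding $\pi$ by an isomorphism. It is
integral and needs no further assumption on $\V$.

\begin{IntroTheorem}[Theorem \ref{thm:A}]\label{A}
The map $\Xi_0$ is injective. Its image is the Grothendieck group of the
triangulated category $H^0(\HV(k))$.
\end{IntroTheorem}

Any further classes must therefore come from idempotents which do not split
in $H^0(\HV(k))$. For varieties there are none.

\begin{IntroTheorem}[Theorem \ref{thm:B} and Corollary \ref{cor:B}]\label{B}
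Let $\V$ enhance $D^b_{\mathrm{coh}}(X)$ for a smooth projective variety
$X$ of positive dimension. Then for all $i\geq0$ the map $\Xi_i$ is an
isomorphism:
\[
K_i(\HV(k))\cong\bigoplus_{n-m=k}K_i\bigl([X^n/S_n]\times[X^m/S_m]\bigr).
\]
If the Chow motive of $X$ is finite-dimensional, the Conjecture holds for
$\V$.
\end{IntroTheorem}

In general the Conjecture is false.

\begin{IntroTheorem}[Theorem \ref{thm:C}]\label{C}
Let $\V$ be the perfect derived category of the Kronecker quiver with four
arrows, of degrees $0,0,0,-2$. Then $\phi$ is an isomorphism, while the
cokernel of $\pi$ is infinite-dimensional.
\end{IntroTheorem}

\subsection{Relation to earlier results}

For $\V=\kk$, surjectivity onto the split Grothendieck group was
conjectured in \cite{Kh} and proved by Brundan, Savage and Webster
\cite{BSW1}. For additive Heisenberg categories of positively graded
Frobenius algebras see \cite{CL,RS} and \cite[Theorem~10.5]{BSW2}. From
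these papers we take the idea of filtering by the number of downward
strands. Their arguments start from a description of the morphism spaces
by diagrams, whereas $\HV$ is a Drinfeld quotient whose morphisms we first
have to compute. In the DG setting, \cite{GKL} proves the injectivity of
$\pi$ and \cite{GL} its analogue in Hochschild homology. The failure of
surjectivity for an elliptic curve \cite[\S8.2]{GKL} is caused by $\phi$.
The classes of Theorem \ref{C}, by contrast, act by zero on the Fock space.

For Theorem \ref{B} we use the d\'evissage theorem of Burklund and Levy
\cite{BL}. Our calculation of $K_0$ of an exterior algebra in
Section \ref{sec:counter} follows the pattern of the examples in
\cite[\S5.3]{BL}.

\subsection{Further questions and remarks}

Theorems \ref{A} and \ref{C} show that $H^0(\HV(0))$ need not be Karoubi
complete, contrary to a statement in \cite[\S1.6]{GKL}. One could restate
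the Conjecture with the Grothendieck group of the uncompleted homotopy
category. Theorem \ref{C} does not refute that version. We prove it when
$\V$ has a full exceptional collection (Corollary \ref{cor:A}) and for the
varieties above, but not in general. We also do not know how to remove the
assumption on the motive from the last assertion of Theorem \ref{B},
although it is conjectured to hold for every $X$ \cite{Kim}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the definition of $\HV$. In
Section \ref{sec:normal} we invert the Heisenberg relation and prove
Theorem \ref{A}. In Section \ref{sec:structure} we invert the Serre
relation and compute the morphisms of $\HV$. Section \ref{sec:var} proves
Theorem \ref{B}. Section \ref{sec:counter} proves Theorem \ref{C} and
depends only on Section \ref{sec:prelim}.

\subsection{Notation}

The field $\kk$ is algebraically closed of characteristic $0$. We write
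$\V(a,b)$ for morphism complexes, $\Hom^*$ for their cohomology, and
$\Perf$ for the perfect hull. We suppress Koszul signs. Juxtaposition is
$1$-composition and $\circ$ is $2$-composition. We often omit labels, so
that $\PP^n$ stands for any word $\PP_{b_1}\cdots\PP_{b_n}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg category}

As in \cite[Chapter~5]{GKL}, we fix a model of $\V$ with a homotopy Serre
functor $S$. Its trace $\Tr\colon\V(a,Sa)\to\kk$ satisfies
$\Tr(\beta\alpha)=\pm\Tr(S\alpha\circ\beta)$ and induces quasi-isomorphisms
$\V(a,b)\to\V(b,Sa)^*$.

We view the $2$-category $\HV'$ of \cite[\S\S5.1--5.2]{GKL} as a strict
monoidal DG category $\E$. Its objects are words in $\PP_a,\QQ_a,\RR_a$,
which have weights $1,-1,1$. Dots make $\PP_a,\RR_a$ covariant and $\QQ_a$
contravariant in $a$. The other generating morphisms are the cups and caps
\[
\one\to\QQ_a\PP_a,\quad\PP_a\QQ_a\to\one,\quad
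\one\to\RR_a\QQ_a,\quad\QQ_a\RR_a\to\one,
\]
the crossing $\sigma\colon\QQ_a\QQ_b\to\QQ_b\QQ_a$, and the star
$\st\colon\PP_{Sa}\to\RR_a$. The crossing has mates on $\PP\PP$ and
$\RR\RR$, also denoted $\sigma$, and mates
$\chi\colon\PP_b\QQ_a\to\QQ_a\PP_b$ and
$\chi'\colon\QQ_b\RR_a\to\RR_a\QQ_b$. Let
$\psi\colon\V(a,b)\otimes\one\to\QQ_a\PP_b$ be the dotted cup, and let
$t\colon\QQ_a\PP_{Sa}\to\one$ be the mate of the star.

The relations say that all generators are natural in their labels, that
$\PP_a\dashv\QQ_a\dashv\RR_a$, that $\sigma$ satisfies the symmetric group
relations, and that
\begin{equation}\label{eq:rel}
t\circ\chi=0,\qquad t\circ\psi=\Tr,\qquad
\chi'\circ(\QQ\st)\circ\chi=\st\QQ .
\end{equation}
The last relation is the mate of
$(\QQ t)\circ(\sigma\PP)\circ(\QQ\chi)=t\QQ$. We use the pitchfork
relations, triple moves and vanishing of left curls of \cite[\S5.3]{GKL}
without further reference.

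The adjunctions give
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(\PP Y,Y')&=\Hom(Y,\QQ Y'),&\Hom(Y\QQ,Y')&=\Hom(Y,Y'\PP),\\
\Hom(\QQ Y,Y')&=\Hom(Y,\RR Y'),&\Hom(Y\RR,Y')&=\Hom(Y,Y'\QQ).
\end{aligned}
\end{equation}
Call a word $Y$ \emph{good} if no $\RR$ stands to the left of a $\PP$. Then
$\Hom(Y,-)=\Hom(\one,Y_1(-)Y_2)$ for suitable words $Y_1,Y_2$. A word $x$
in the $\PP$s and $\QQ$s has a right dual $x^*$, obtained by reversing it
and substituting $\PP\mapsto\QQ$, $\QQ\mapsto\RR$.

The \emph{Heisenberg map} and its right dual are
\[
\theta=(\chi,\psi)\colon\PP_b\QQ_a\oplus\V(a,b)\otimes\one\to\QQ_a\PP_b,
\qquad
\theta'\colon\QQ_b\RR_a\to\RR_a\QQ_b\oplus\V(a,b)^*\otimes\one .
\]
Let $\E_1$ be the quotient of $\Perf\E$ by the two-sided ideal generated by
the cones of $\theta$. In it $\theta'$ is invertible too. Let $\cH$ be the
further quotient by the ideal generated by the objects
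$\TT_a=\Cone(\st\colon\PP_{Sa}\to\RR_a)$. \emph{All our quotients are
Karoubi completed.} Thus the weight $k$ part of $\cH$ is $\Perf\HV(k)$.

We use the following standard description of quotients, see \cite{Dr}. Let
$\mathcal I\subset\Perf\mathcal A$ be thick. A left $\mathcal A$-module is
\emph{local} if it vanishes on $\mathcal I$. A map of left modules is an
\emph{$\mathcal I$-equivalence} if its cone lies in the localising
subcategory generated by the $\Hom(Y,-)$ with $Y\in\mathcal I$. Then
\begin{equation}\label{eq:loc}
\Hom_{\mathcal A}(Y,-)\longrightarrow\Hom_{\mathcal A/\mathcal I}(Y,-)
\end{equation}
is the unique $\mathcal I$-equivalence from $\Hom_{\mathcal A}(Y,-)$ to a
local module, and every map to a local module factors uniquely through it
in the derived category.

\subsection{Consequences of the Heisenberg relation}

Let $\rho\colon\QQ_a\PP_b\to\PP_b\QQ_a$ and
$\tau\colon\QQ_a\PP_b\to\V(a,b)\otimes\one$ be the components of
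$\theta^{-1}$. Let $\gamma\colon\PP_b\RR_a\to\RR_a\PP_b$ be the mate of
$\rho$.

\begin{Lemma}\label{lem:ids}
The following hold up to homotopy in $\E_1$. They hold strictly in any
action of $\E$ in which $\theta$ is an isomorphism.
\begin{enumerate}
\item $\gamma\circ(\PP\st)=(\st\PP)\circ\sigma$.
\item $\sigma\circ(\st\st)=(\st\st)\circ\sigma$.
\item $\theta'\circ(\QQ_b\st)\circ\theta$ is the direct sum of $\st\QQ_b$
and the Serre map $\V(b,Sa)\to\V(a,b)^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The mate of (1) is $(\PP t)\circ(\rho\PP)=(t\PP)\circ(\QQ\sigma)$, an
equality of maps out of
\[
\QQ_a\PP_b\PP_{Sa}\cong\V(a,b)\otimes\PP_{Sa}\ \oplus\
\V(a,Sa)\otimes\PP_b\ \oplus\ \PP_b\PP_{Sa}\QQ_a .
\]
By \eqref{eq:rel} both sides equal $(0,\Tr,0)$.

For (2), use $\theta$ to split $\QQ\QQ\PP\PP$ into summands indexed by the
partial matchings of the $\QQ$s with the $\PP$s. The mate
$t\circ(\QQ t\PP)$ of $\st\st$ is $\Tr\otimes\Tr$ on the nested matching
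and zero on the others. After precomposing with either of the two crossings
it is $\Tr\otimes\Tr$ on the crossed matching and zero on the others.

Part (3) restates \eqref{eq:rel}: the two off-diagonal entries are left
curls.
\end{proof}

In $\cH$ we can compose the cup $\one\to\RR_c\QQ_c$ with $\st^{-1}$. Denote
the result by $\kappa_c\colon\one\to\PP_{Sc}\QQ_c$.

\begin{Lemma}\label{lem:kappa}
In $\cH$ we have
\[
\kappa_c\PP_b=(\PP_{Sc}\chi)\circ(\sigma\QQ_c)\circ(\PP_b\kappa_c)
+(\PP_{Sc}\psi)\circ\delta,
\]
where $\delta\colon\PP_b\to\PP_{Sc}\otimes\V(b,Sc)^*\simeq
\PP_{Sc}\otimes\V(c,b)$ is given by dots.
\end{Lemma}

\begin{proof}
Insert $\id=\chi\circ\rho+\psi\circ\tau$ on $\QQ_c\PP_b$. By
Lemma \ref{lem:ids}(1) and the definition of $\gamma$ we have
$(\PP\rho)\circ(\kappa\PP)=(\sigma\QQ)\circ(\PP\kappa)$. Under Serre
duality $\tau$ becomes the dotted map $t$, by \eqref{eq:rel}. Since
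$(\PP t)\circ(\kappa\PP)=\id$, this gives
$(\PP\tau)\circ(\kappa\PP)=\delta$.
\end{proof}

\begin{Remark}\label{rem:families}
These proofs only use strict identities between natural transformations
and inverses of natural equivalences. The two lemmas therefore hold in the
derived categories of functors of the labels. In particular, they may be
evaluated on perfect modules over tensor powers of $\V$ and $\V^{\opp}$.
\end{Remark}

\subsection{The Fock space}

The representation of \cite[Chapter~7]{GKL} gives exact functors $\Phi_N$
from the weight $k$ part of $\cH$ to the category of enhanced functors
$\sym^N\V\to\sym^{N+k}\V$. As the symmetric powers are smooth and proper,
this category is $\K_{N+k,N}$.

\begin{Lemma}\label{lem:inj}
The composite of $\Xi_i$ with
$(\Phi_N)_N\colon K_i(\HV(k))\to\prod_NK_i(\K_{N+k,N})$ is injective. The
same holds with every group $K_i$ replaced by $K_i\otimes\kk$.
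\end{Lemma}

\begin{proof}
The functor $\Phi_N$ kills $\K_{m+k,m}$ for $m>N$. For $m=N$ it sends
$\PP_{b_1}\cdots\PP_{b_{N+k}}\QQ_{a_1}\cdots\QQ_{a_N}$ to the functor
$\Hom(a_1\otimes\dots\otimes a_N,-)\otimes(b_1\otimes\dots\otimes b_{N+k})$,
so it is an equivalence on $\K_{N+k,N}$. The composite is thus given by a
triangular matrix with invertible diagonal entries.
\end{proof}

\section{Normal ordering}\label{sec:normal}

\subsection{The category $\D$}

Let $\D$ be the DG category whose objects are the words
\[
x=\PP_{b_1}\cdots\PP_{b_n}\QQ_{a_1}\cdots\QQ_{a_m},
\]
with the following morphisms. A \emph{diagram} $x\to y$ joins each letter
of $y$ to a different letter of $x$ of the same type, and pairs up the
remaining $\PP$s and $\QQ$s of $x$ by caps. A strand $\PP_b\to\PP_{b'}$ is
labelled by $\V(b,b')$, a strand $\QQ_a\to\QQ_{a'}$ by $\V(a',a)$, and a cap
on $\PP_b,\QQ_a$ by $\V(b,a)$. The complex $\D(x,y)$ is the sum over all
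diagrams of the tensor products of the labels. This is a labelled version
of the downwards walled Brauer category of \cite{SS}. It is symmetric
monoidal under disjoint union $\odot$. Crossings, dots and nested caps
define a DG functor $\D\to\E$, which is not monoidal.

Let $\N$ be the DG category of right $\D$-modules, and $h_x$ the module
represented by $x$. Let $\QQ_a$ act on $\N$ by restriction along
$\PP_a\odot-$, and let $\PP_a$ and $\RR_a$ act by its left and right
adjoints. Explicitly,
\begin{equation}\label{eq:action}
\begin{aligned}
(\PP_bM)(x)&=\textstyle\bigoplus_i\V(b_i,b)\otimes M(x\setminus b_i),\\
\QQ_ah_x&=\textstyle h_{x\odot\QQ_a}\oplus
\bigoplus_i\V(a,b_i)\otimes h_{x\setminus b_i},\\
(\RR_aM)(x)&=\textstyle M(x\odot\QQ_a)\oplus
\bigoplus_i\Hom_\kk\bigl(\V(a,b_i),M(x\setminus b_i)\bigr),
\end{aligned}
\end{equation}
where $x\setminus b_i$ is $x$ with $\PP_{b_i}$ deleted. All three functors
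preserve quasi-isomorphisms. By the first formula, $\theta$ is an
isomorphism on $\N$.

Define $t$, and hence the star, by the first two equations of
\eqref{eq:rel}. It is natural by the cyclicity of $\Tr$. The relation
$(\QQ t)\circ(\sigma\PP)\circ(\QQ\chi)=t\QQ$ holds because both sides give
$0$ on the image of $\chi\QQ$ and $\Tr$ on the image of $\psi\QQ$. Hence
$\E$ acts strictly on $\N$. We have $xh_\one=h_x$, naturally in $x\in\D$.
Define a left $\E$-module by
\[
\h(Y)=(Yh_\one)(\one).
\]

\subsection{Inverting the Heisenberg map}

Our next aim is to show that $\h=\Hom_{\E_1}(\one,-)$. Freely adjoined
duals are studied through an action on modules in \cite{CSV}; here we also
need the action to be compatible with a quotient.

For $x\in\D$, let
$\iota_i\colon\V(b_i,b)\otimes(x\setminus b_i)^*Y\to x^*\PP_bY$ be the
dotted cup which joins the letter $\QQ_{b_i}$ of $x^*$ to $\PP_b$, crossing
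the $\QQ$s between them.

\begin{Lemma}\label{lem:erase}
For a semi-free left $\E$-module $L$, the map
$\bigoplus_i\V(b_i,b)\otimes L((x\setminus b_i)^*Y)\to L(x^*\PP_bY)$
induced by the $\iota_i$ is injective.
\end{Lemma}

\begin{proof}
We may forget the differential and assume $L=\E(Y',-)$. Define a map $e_i$
in the opposite direction on planar diagrams. If $\QQ_{b_i}$ and $\PP_b$
are joined by a strand without stars, erase this strand and record the
composite of its dots in $\V(b_i,b)$. Send all other diagrams to zero.

No defining relation of $\E$ changes which endpoints are joined, or the
number of stars on an open strand. Erasing a strand without stars turns
each instance of a relation into an instance of the same relation, or into
an identity which follows from straightening. So $e_i$ is well defined. We
have $e_i\circ L(\iota_j)=\delta_{ij}\id$.
\end{proof}

\begin{Proposition}\label{prop:E1}
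The map $\E(\one,-)\to\h$ induces a quasi-isomorphism
$\Hom_{\E_1}(\one,-)\simeq\h$. In particular, $\D\to\E_1$ is quasi-fully
faithful.
\end{Proposition}

\begin{proof}
Let $L$ be a semi-free model of $\Hom_{\E_1}(\one,-)$. The module $\h$ is
local, so \eqref{eq:loc} gives a map $L\to\h$.

\emph{Step 1: the map is surjective on cohomology.} Using $\theta$ and
$\theta'$, it suffices to check this on words $U\QQ^m$ where $U$ contains
no $\QQ$. By \eqref{eq:action} we have $(\RR^kM)(\one)=M(\QQ^k)$ and
$(\PP M)(\QQ^k)=0$. So $\h(U\QQ^m)=0$ unless $U=\RR^k$. In that case it is
$\D(\QQ^k,\QQ^m)$, and $\E(\one,\RR^k\QQ^m)=\E(\QQ^k,\QQ^m)$ maps onto it by
a split surjection.

It remains to construct a map $\h\to L$ in the derived category which
preserves the class of $\id_\one$. By \eqref{eq:loc} it will be a left
inverse.

\emph{Step 2: a functor to $\N$.} Define $G\colon\E\to\N$ by
$G(Y)(x)=L(x^*Y)$. Then $G\QQ_a=\QQ_aG$, compatibly with dots and crossings.
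Taking mates gives
\[
\lambda\colon\PP_bG\to G\PP_b,\qquad\mu\colon G\RR_a\to\RR_aG .
\]
At $x\in\D$, the map $\lambda$ is the one in Lemma \ref{lem:erase}, so it
is injective. At $x$, the map $\mu$ is induced by the dual of the iterated
Heisenberg map
\begin{equation}\label{eq:iter}
\textstyle(x\odot\QQ_a)\oplus\bigoplus_i\V(a,b_i)\otimes(x\setminus b_i)
\longrightarrow\QQ_ax .
\end{equation}
As $L$ is local, $\mu$ is a quasi-isomorphism. Finally,
\begin{equation}\label{eq:mixed}
\mu\circ G\st\circ\lambda=\st G .
\end{equation}
Indeed, the mate of this equation is $Gt\circ\QQ\lambda=tG$. It holds on
the images of $\chi$ and $\psi$, because $\lambda$ is compatible with these
two maps.

\emph{Step 3: an action on the comma category.} Let $\mathcal C$ be the DG
category of triples $(Y,M,f)$, where $Y\in\E$, $M\in\N$ and
$f\colon GY\to M$ is closed of degree $0$. Morphisms are pairs which
commute strictly with the maps $f$. Set
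\begin{gather*}
\QQ(Y,M,f)=(\QQ Y,\QQ M,\QQ f),\qquad
\RR(Y,M,f)=(\RR Y,\RR M,\RR f\circ\mu),\\
\PP(Y,M,f)=\bigl(\PP Y,\ \PP M\sqcup_{\PP GY}G\PP Y,\ \mathrm{can}\bigr),
\end{gather*}
where the pushout is taken along $\PP f$ and $\lambda$. Since $\lambda$ and
$\mu$ are mates of the identity, the adjunctions in $\E$ and $\N$ give
adjunctions $\PP_a\dashv\QQ_a\dashv\RR_a$ on $\mathcal C$. Dots and
crossings act on the $\QQ$s componentwise, and on the other letters by
mates. By \eqref{eq:mixed}, the stars of $Y$ and $M$ define a star on
$(Y,M,f)$.

The projection $\mathcal C\to\E$ commutes with all the generators. For the
projection $q\colon\mathcal C\to\N$, the maps $\PP q\to q\PP$,
$\QQ q=q\QQ$ and $\RR q=q\RR$ define $Yq\to qY$ for each word $Y$, and
these commute with all generating morphisms. A relation involving stars
can be rewritten by \eqref{eq:adj} as an equality of two morphisms with
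source $\one$. Both components of such a morphism in $\mathcal C$ are
determined by the corresponding morphisms in $\E$ and on $\N$. So the
relations hold, and $\E$ acts on $\mathcal C$.

\emph{Step 4: conclusion.} Write $Y(\one,G\one,\id)=(Y,M_Y,f_Y)$. We claim
that $f_Y$ is a quasi-isomorphism, by induction on the length of $Y$. For
the letters $\QQ$ and $\RR$ this follows from \eqref{eq:action} and Step 2.
For $\PP$, the map $f_{\PP Y}$ is the pushout of the quasi-isomorphism
$\PP f_Y$ along the injection $\lambda$.

A cocycle representing $\id_\one$ gives a map $h_\one\to G\one$. We obtain
maps
\[
\h(Y)\to(YG\one)(\one)\to M_Y(\one)\xleftarrow{\ \sim\ }(GY)(\one)=L(Y),
\]
strictly natural in $Y\in\E$. This is the required map $\h\to L$.

For the last assertion, $\Hom_{\E_1}(x,y)\simeq\h(x^*y)=h_y(x)$.
\end{proof}

\subsection{The Grothendieck group of the homotopy category}

Let $\E_2$ be the quotient of $\E_1$ by the ideal generated by the cones of
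$\gamma$. By Lemma \ref{lem:ids}(1), $\cH$ is a quotient of $\E_2$.

In terms of \eqref{eq:action}, the map
$\gamma\colon(\PP_b\RR_aM)(x)\to(\RR_a\PP_bM)(x)$ is a direct sum of
identities and of the canonical maps
\[
\V(b_i,b)\otimes\Hom_\kk(\V(a,b_j),C)\to
\Hom_\kk(\V(a,b_j),\V(b_i,b)\otimes C),
\]
where $i\neq j$ and $C=M(x\setminus b_i\setminus b_j)$. These are
quasi-isomorphisms because $\V$ is proper. Hence $\h$ is local for $\E_2$
as well, and $\Hom_{\E_2}(\one,-)\simeq\h$.

\begin{Lemma}\label{lem:sod}
The words $\RR^k\PP^n\QQ^m$ define fully faithful functors
$\Perf(\sym^k\V\otimes\sym^n\V\otimes\sym^m\V^{\opp})\to\E_2$. Their images
form a semiorthogonal decomposition.
\end{Lemma}

\begin{proof}
Using $\theta$, $\theta'$ and $\gamma$, every word is a finite sum of
shifts of words $\RR^kx$ with $x\in\D$. Let $x=\PP^n\QQ^m$ and $y\in\D$.
For $k>0$,
\[
\Hom_{\E_2}(\RR^kx,y)\simeq\Hom_{\E_2}(\PP^n\RR^k\QQ^m,y)
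\simeq\h(\QQ^ny\PP^m\QQ^k)=0,
\]
since $\theta$ splits the last word into objects of $\D$ which all contain
a $\QQ$.

Now $\Hom(\RR^kx,\RR^ly)=\Hom(\QQ^l\RR^kx,y)$. The map $\theta'$ splits
$\QQ^l\RR^k$ into summands indexed by partial matchings. By the vanishing
just proved, only the matchings which use every $\RR$ contribute. There are
none if $k>l$. If $k=l$ they are indexed by $S_k$, and we obtain exactly
the morphisms of $\sym^k\V\otimes\D$.

Finally, morphisms in $\D$ do not increase the number of $\QQ$s, and those
which preserve it are the morphisms of $\sym^n\V\otimes\sym^m\V^{\opp}$.
\end{proof}

\begin{Theorem}\label{thm:A}
The map $\Xi_0$ is injective, with image $K_0(H^0(\HV(k)))$.
\end{Theorem}

\begin{proof}
Injectivity is Lemma \ref{lem:inj}. The category $H^0(\HV(k))$ is dense in
the weight $k$ part of $H^0(\cH)$, so its Grothendieck group embeds into
$K_0(\cH)$ \cite{Th97}. Its objects are those of $\Perf\E$ of weight $k$,
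so this subgroup contains the image of $\Xi_0$ and lies in the image of
$K_0(\E_2)$.

By Lemma \ref{lem:sod}, it remains to treat the classes coming from the
words $\RR^l\PP^n\QQ^m$. Average the map
$\st^l\colon\PP_{Sa_1}\cdots\PP_{Sa_l}\to\RR_{a_1}\cdots\RR_{a_l}$ over
$S_l$. The result is a natural transformation of DG functors
$\sym^l\V\to\E$. By Lemma \ref{lem:ids}(2) it is homotopic to $\st^l$ in
$\cH$, and so invertible there. Thus in $\cH$ the functor of
Lemma \ref{lem:sod} factors through $\K_{l+n,m}$.
\end{proof}

\begin{Corollary}\label{cor:A}
Suppose $\dim K_0(\K_{n,m})\otimes\kk=\dim F^n_\V\cdot\dim F^m_\V$ for all
$n,m$. Then $\pi$ identifies $H_\V$ with $K_0(H^0(\HV))\otimes\kk$. This
applies if $\V$ has a full exceptional collection.
\end{Corollary}

\begin{proof}
The normally ordered monomials of bidegree $(n,m)$ span a subspace of
$H_\V$ of dimension $\dim F^n_\V\cdot\dim F^m_\V$. Their images under the
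injective map $\pi$ come from $K_0(\K_{n,m})\otimes\kk$, so the
corresponding classes span it. Now apply Theorem \ref{thm:A}. If $\V$ has a
full exceptional collection of length $\ell$, then $\K_{n,m}$ has one
indexed by pairs of $\ell$-tuples of partitions of total sizes $n$ and $m$.
\end{proof}

\section{Structure of the Heisenberg category}\label{sec:structure}

\subsection{A strict model}

We need a model of the morphisms of $\E_1$ in which
Lemma \ref{lem:ids}(2) is an equality.

\begin{Lemma}\label{lem:strict}
There is a strict monoidal DG functor $\E\to\T$, the identity on objects,
such that $\T(\one,-)\cong\h$ and Lemma \ref{lem:ids}(2) holds strictly in
$\T$. Consequently $\T(Y,-)\simeq\Hom_{\E_1}(Y,-)$ for every good word $Y$.
\end{Lemma}

\begin{proof}
Call a cocontinuous DG functor $\Psi\colon\N\to\N$ \emph{equivariant} if it
is given isomorphisms $\PP_b\Psi\cong\Psi\PP_b$, compatible with dots and
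crossings, whose mates $\Psi\QQ_a\to\QQ_a\Psi$ are invertible. Taking mates
again gives $\Psi\RR_a\to\RR_a\Psi$. We get maps
$\nu_Y\colon\Psi Y\to Y\Psi$, natural in $Y\in\E$; for the star this is
checked like \eqref{eq:mixed}.

For $M\in\N$ let $\Psi_M$ be the cocontinuous functor with
$\Psi_M(h_x)=xM$. It is equivariant, because the mate at $h_x$ is the
isomorphism \eqref{eq:iter} applied to $M$. Conversely, the maps $\nu_x$
identify any equivariant $\Psi$ with $\Psi_{\Psi(h_\one)}$. In particular
$\Psi\Psi_M\cong\Psi_{\Psi M}$.

Let $\T(Y,Y')$ be the complex of natural transformations $u\colon Y\to Y'$
on $\N$ with $\nu_{Y'}\circ\Psi u=u\Psi\circ\nu_Y$ for all equivariant
$\Psi$. These are closed under both compositions and include the morphisms
of $\E$. An element $u\in\T(\one,Y)$ satisfies
$u_M=\nu_Y\circ\Psi_M(u_{h_\one})$. By the previous paragraph, this formula
defines such an element for any value of $u_{h_\one}\in\h(Y)$. So
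$\T(\one,-)\cong\h$. The last claim follows from \eqref{eq:adj} and
Proposition \ref{prop:E1}.
\end{proof}

\subsection{Inverting the star}

For finite sets $B\subset A$ and labels $a\in\V^A$, consider the good word
\[
U_{A,B}=\prod_{i\in A\setminus B}\PP_{Sa_i}\ \prod_{i\in B}\RR_{a_i}\
\prod_{i\in A}\QQ_{a_i}.
\]
We use crossings to identify the different orderings within each of the
three blocks. Let $W_{A,B}=\int^a\T(U_{A,B},-)$ be the derived coend,
computed with one copy of the bar resolution of $\V$ for each $i\in A$.
For $i\in B$ there are maps
\[
s_i\colon W_{A,B}\to W_{A,B\setminus i},\qquad
c_i\colon W_{A,B}\to W_{A\setminus i,B\setminus i}.
\]
The first precomposes with a star on the $i$-th strand. The second applies
the augmentation of the $i$-th bar resolution and precomposes with the cup
$\one\to\RR_{a_i}\QQ_{a_i}$ between the last two blocks. Maps with different
indices commute. For two stars this is Lemma \ref{lem:ids}(2). For two cups
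it holds because the crossings of $\RR$s and of $\QQ$s are mates. For a
star and a cup it is the interchange law.

We can therefore form the Koszul complex
\[
W=\bigoplus_{p,r\geq0}
\bigl(W_{A,B}\otimes\textstyle\bigwedge^r\kk^B\bigr)_{S_p\times S_r}[r],
\qquad|B|=r,\quad|A|=p+r,
\]
where $\sum_{i\in B}(s_i-c_i)\otimes\partial_i$ is added to the internal
differential and $\partial_i$ contracts with the $i$-th basis vector. The
term with $p=r=0$ is $\h$.

\begin{Proposition}\label{prop:W}
We have $\Hom_\cH(\one,-)\simeq W$.
\end{Proposition}

\begin{proof}
We apply \eqref{eq:loc} to the kernel $\mathcal I$ of $\Perf\E\to\cH$.
Filter $W$ by $|A|$. Each graded piece with $|A|>0$ is a direct summand of
the total complex of the cube $B\mapsto W_{A,B}$ with edges $s_i$. These
edges are $\mathcal I$-equivalences by Lemma \ref{lem:strict}. Hence so is
$\E(\one,-)\to\h\to W$.

It remains to show that $W$ is local. Like $\h$, it is a module over
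$\E_2$. In $\E_2$ we have $\PP\TT\cong\TT\PP$ and $\QQ\TT\cong\TT\QQ$ by
Lemma \ref{lem:ids}, and $\RR$ is an extension of $\TT$ by $\PP$. So the
objects $\TT_eY$, for $e\in\V$ and $Y$ a word, generate the kernel of
$\E_2\to\cH$ as a thick subcategory. We show that $W(\TT_eY)$ is acyclic.

For $U=U_{A,B}=\PP^p\RR^r\QQ^{p+r}$ put $U^e=\PP^p\QQ_e\RR^r\QQ^{p+r}$.
Consider the maps
\begin{equation}\label{eq:three}
\T(U,\PP_{Se}Y)\xrightarrow{\ \st\ }\T(U,\RR_eY)=\T(\QQ_eU,Y)
\xrightarrow{\ \chi\ }\T(U^e,Y).
\end{equation}
By \eqref{eq:adj} and \eqref{eq:action}, the first term is
$\bigoplus_{i\notin B}\V(Sa_i,Se)\otimes\T(U\setminus\PP_{Sa_i},Y)$, where
the $i$-th summand joins $\PP_{Sa_i}$ to $\PP_{Se}$. The composite in
\eqref{eq:three} vanishes since $t\circ\chi=0$. In $\E_1$ we have
\[
\textstyle\QQ_eU\cong U^e\oplus
\bigoplus_{i\notin B}\V(e,Sa_i)\otimes(U\setminus\PP_{Sa_i}).
\]
By \eqref{eq:rel}, the first map of \eqref{eq:three} is diagonal in $i$ and
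is given by the Serre quasi-isomorphisms. So \eqref{eq:three} is an exact
triangle. Hence $W(\TT_eY)$ is quasi-isomorphic to the complex $W^e$ built
like $W(Y)$ from the words $U^e$. In $W^e$ the map $s_i$ precomposes with
$(\QQ_e\st)\circ\chi$.

Now move $\QQ_e$ past the $\RR$s using $\theta'$. Precomposition with the
components of this map gives a termwise quasi-isomorphism
$W'\oplus W''\to W^e$, where
\begin{align*}
W'_{A,B}&=\textstyle\int^a\T(U_{A,B}\QQ_e,Y),\\
W''_{A,B}&=\textstyle\bigoplus_{i\in B}\int^a\V(a_i,e)\otimes
\T(U_{A\setminus i,B\setminus i}\QQ_{a_i},Y).
\end{align*}
On $W'$ the strand $\QQ_e$ crosses all the $\RR$s. On the $i$-th summand of
$W''$ it is capped off with $\RR_{a_i}$.

The Koszul differential lifts to $W'\oplus W''$ as follows. By the last
relation of \eqref{eq:rel} and the pitchfork relations, $s_j$ and $c_j$ act
in the usual way on $W'$, and also on the $i$-th summand of $W''$ if
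$j\neq i$. On that summand $s_i=0$, because $t\circ\chi=0$. After
straightening, $c_i$ is the evaluation map
\[
\textstyle\int^{a_i}\V(a_i,e)\otimes\T(U_{A\setminus i,B\setminus i}\QQ_{a_i},Y)
\longrightarrow\T(U_{A\setminus i,B\setminus i}\QQ_e,Y),
\]
which is a quasi-isomorphism by the Yoneda lemma. Taking coinvariants
removes the choice of $i$. So $W^e$ is quasi-isomorphic to the cone of a
termwise quasi-isomorphism $W''[-1]\to W'$. Here and above, termwise
quasi-isomorphisms induce quasi-isomorphisms of total complexes, as one
sees from the increasing filtration by $r$. Thus $W^e$ is acyclic.
\end{proof}

Let $Z=\int_a\PP_{Sa}\QQ_a$ be the derived end. Since $\V$ is smooth, it is
a direct summand of a finite limit. So $Z$ lies in $\K_{1,1}$, is preserved
by exact functors, and corepresents $\int^a\Hom(\PP_{Sa}\QQ_a,-)$. By Serre
duality it is the kernel of the identity functor of $\V$. The cups
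$\kappa_a$ assemble into a map $\one\to Z$ in $\cH$. Inserting it between
the $\PP$s and the $\QQ$s gives $\kappa\colon E\to Z\odot E$ for every
$E\in\K_{n,m}$.

We say that such an $E$ has \emph{level} $m$. For $E$ and $F$ of any levels
set
\[
\Gamma^p(E,F)=\Hom^*_{\Perf\D}(Z^{\odot p}\odot E,F)_{S_p},\qquad
\Gamma=\textstyle\bigoplus_p\Gamma^p .
\]

\begin{Corollary}\label{cor:hom}
The maps $f\mapsto f\circ\kappa^p$ give an isomorphism
$\Gamma(E,F)\cong\Hom^*_\cH(E,F)$.
\end{Corollary}

\begin{proof}
It suffices to take $E=\PP^n\QQ^m$ and $F=y$ in $\D$. Then
$\Hom_\cH(E,F)\simeq W(Y)$ for $Y=\QQ^ny\PP^m$. The terms with $r>0$
vanish, since $\h(\QQ^pY\PP^{p+r}\QQ^r)=0$. By Proposition \ref{prop:E1},
the term $(p,0)$ computes $\Gamma^p(E,F)$.

The two maps $\prod s_i$ and $\prod c_i$ from $W_{A,A}$ to $W$ are
homotopic, because the Koszul differential replaces one $s_i$ by $c_i$ at a
time. So the term $(p,0)$ maps to $\Hom_\cH(\one,Y)$ by
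$(\prod c_i)\circ(\prod s_i)^{-1}$, which is precomposition with
$\kappa^p$.
\end{proof}

\begin{Remark}
For $\V=\kk$ we get $\End(\one)\cong\bigoplus_pZ(\kk[S_p])$. This is the
polynomial ring of bubbles of \cite{Kh}, in the form familiar from the
partial permutations of Ivanov and Kerov \cite{IK}.
\end{Remark}

\subsection{Composition}

Filter $\Hom^*_\cH(E,F)$ by the subspaces $\bigoplus_{q\leq p}\Gamma^q$.

\begin{Lemma}\label{lem:symbol}
Composition respects the filtration. On the associated graded, the
composite of $f\in\Gamma^p$ and $g\in\Gamma^q$ is
$g\circ(Z^{\odot q}\odot f)$.
\end{Lemma}

\begin{proof}
By induction on $q$, it suffices to show that for a morphism
$f\colon E\to F$ of $\Perf\D$ the difference
\[
\kappa\circ f-(Z\odot f)\circ\kappa
\]
comes from $\Perf\D$. This property is stable under composition. If $E$ and
$F$ have the same level, the difference is zero.

For $x\in\D$, the dotted caps define a map
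$\varepsilon\colon x\to\partial x=\bigoplus_{i,j}\V(b_i,a_j)^*\otimes
(x\setminus b_i\setminus a_j)$. It extends to a natural transformation on
$\K_{n,m}$. If $y$ has $l$ fewer $\QQ$s than $x$, then
$\varepsilon^l$ identifies $\D(x,y)$ with $\Hom(\partial^lx,y)_{S_l}$. Thus
every $f$ is a power of $\varepsilon$ followed by a map which preserves the
level, and we may assume $f=\varepsilon$.

As a natural transformation, the difference is then determined by its
component at the innermost cap. This reduces us to the cap
$\V(b,a)\otimes\PP_b\QQ_a\to\one$. Add a strand $\QQ_a$ on the right of
Lemma \ref{lem:kappa} and cap it off with $\PP_b$, using
Remark \ref{rem:families}. The left side becomes $\kappa\circ f$. By a
pitchfork move, the first term on the right becomes
$(Z\odot f)\circ\kappa$. After straightening, the second term consists of
$\delta$ and dots, so it comes from $\Perf\D$.
\end{proof}

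\subsection{The filtration by level}\label{subsec:level}

For $x,y\in\D$, the space $\Gamma^p(x,y)$ is computed by diagrams from
$\PP_{Sa_1}\QQ_{a_1}\odot\dots\odot\PP_{Sa_p}\QQ_{a_p}\odot x$ to $y$, with
a coend over the $a_i$. Glue the ends $\PP_{Sa_i}$ and $\QQ_{a_i}$ into a
\emph{node}. The strands then join into chains of five kinds:
\begin{itemize}
\item \emph{$\PP$-chains} and \emph{$\QQ$-chains}, which join a letter of
$x$ to a letter of $y$;
\item \emph{caps} and \emph{cups}, which join two letters of $x$,
respectively of $y$;
\item closed \emph{loops}.
\end{itemize}
By the Yoneda lemma, an open chain from $b$ to $b'$ with $v$ nodes
contributes $\V(S^vb,b')$. A loop with $v$ nodes contributes
$\int^a\V(S^va,a)$. Let $\Gamma_j\subset\Gamma$ be the summand given by the
diagrams with exactly $j$ $\QQ$-chains. These decompositions are compatible
with the morphisms of each $\K_{n,m}$, so they extend to perfect objects.

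Let $\cH_{<j}\subset\cH$ be the thick subcategory generated by the objects
of level less than $j$. These subcategories exhaust $\cH$.

\begin{Proposition}\label{prop:layers}
For all $E$, $F$ and $j$, the map
$\Hom^*_\cH(E,F)\to\Hom^*_{\cH/\cH_{<j}}(E,F)$ is surjective. On associated
graded spaces it is the projection of $\Gamma$ onto
$\bigoplus_{i\geq j}\Gamma_i$.
\end{Proposition}

\begin{proof}
This is clear for $j=0$. Assume it for $j$ and let $E\in\K_{n,m}$. We may
suppose that $m\geq j$ and $n'=n-m+j\geq0$; otherwise nothing changes in
passing to $j+1$.

For $F'\in\K_{n',j}$, let $C^w(E,F')$ be the summand of the complex
computing $\Gamma^w(E,F')$ given by the diagrams with no cups and with all
nodes on caps. It has finite-dimensional cohomology. Since $\K_{n',j}$ is
smooth and proper, $C^w(E,-)$ is corepresented by an object $E^w$ and a
class $u_w\in\Gamma^w(E,E^w)$.

A diagram with $j$ $\QQ$-chains splits uniquely into its caps and a diagram
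without caps. Hence composition with the $u_w$, as in
Lemma \ref{lem:symbol}, is an isomorphism
\[
\textstyle\bigoplus_w\Gamma_j(E^w,F)\cong\Gamma_j(E,F).
\]
Consider the map of left modules
\[
\textstyle u\colon\bigoplus_w\Hom_{\cH/\cH_{<j}}(E^w,-)\to
\Hom_{\cH/\cH_{<j}}(E,-)
\]
given by the morphisms $u_w\circ\kappa^w$. Shift the filtration of the
$w$-th summand by $w$. By the induction hypothesis and
Lemma \ref{lem:symbol}, the associated graded map is the inclusion of
$\Gamma_j$ into $\bigoplus_{i\geq j}\Gamma_i$. So $u$ is injective on
cohomology, and its cokernel has associated graded
$\bigoplus_{i>j}\Gamma_i$. In particular $\Cone(u)$ vanishes on the objects
of level $j$. The $E^w$ have level $j$, so \eqref{eq:loc} identifies
$\Cone(u)$ with $\Hom_{\cH/\cH_{<j+1}}(E,-)$.
\end{proof}

\section{Smooth projective varieties}\label{sec:var}

In this section $\V$ enhances $D^b_{\mathrm{coh}}(X)$, where $X$ is a
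smooth projective variety of dimension $d>0$. Derived duality identifies
$\V^{\opp}$ with $\V$, and so $\K_{n,m}$ with the derived category of
$\mathcal X=[X^n/S_n]\times[X^m/S_m]$.

\subsection{The $K$-groups}

We use the following d\'evissage theorem.

\begin{Theorem}[{\cite[Theorem~1.3]{BL}}]\label{thm:BL}
Let $\mathcal A\to\mathcal B$ be an exact functor of small, stable,
idempotent complete $\infty$-categories whose image generates
$\mathcal B$. Suppose that $\mathcal A$ has a bounded $t$-structure, and
that the functor is bijective on $\Hom^i$ between objects of the heart for
all $i\leq0$. Then $K_i(\mathcal A)\cong K_i(\mathcal B)$ for all $i\geq0$.
\end{Theorem}

\begin{Theorem}\label{thm:B}
The map $\Xi_i$ is an isomorphism for every $i\geq0$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:inj} we only need surjectivity. Let $\mathcal L$ be the
weight $n-m$ part of $\cH_{<m+1}/\cH_{<m}$. By the localisation sequence
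\cite{BGT} and induction on $m$, it is enough to show that
$K_i(\K_{n,m})\to K_i(\mathcal L)$ is an isomorphism.

\emph{Step 1: morphisms between sheaves.} Let $E,F$ be coherent sheaves on
$\mathcal X$. By Proposition \ref{prop:layers}, the associated graded of
$\Hom^*_{\mathcal L}(E,F)$ is
\begin{equation}\label{eq:gr}
\Gamma_m(E,F)=\Sym\Bigl(\bigoplus_{v\geq1}L_v\Bigr)\otimes
\Bigl(\bigoplus_{\mathbf v\in\mathbb N^{n+m}}
\Hom^*_{X^{n+m}}(S^{\mathbf v}E,F)\Bigr)^{S_n\times S_m}.
\end{equation}
Here $S^{\mathbf v}$ tensors the $i$-th factor with
$\omega_X^{v_i}[v_id]$. The space $L_v$ of loops with $v$ nodes consists of
the $\mathbb Z/v$-coinvariants of
\[
\textstyle H^*\int^a\V(S^va,a)\cong
\Hom^*_{X\times X}\bigl(\Delta_*\omega_X^{v-1}[(v-1)d],\,
\Delta_*\mathcal O_X\bigr).
\]
These are Hochschild--Serre cohomology groups, cf.\ \cite{BFK}.

The space $L_v$ lies in degrees at least $(v-1)d$, and the degree $0$ part
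of $L_1$ is spanned by one bubble $c\in\End^0_\cH(\one)$. The terms with
$\mathbf v\neq0$ lie in degrees at least $d$. So \eqref{eq:gr} is the direct
sum of $\Hom^*_{\mathcal X}(E,F)[c]$ and a free $\kk[c]$-module
concentrated in positive degrees.

\emph{Step 2: adding the bubble.} Let a variable $z$ act on $\PP^n\QQ^m$ by
inserting $c$ between the $\PP$s and the $\QQ$s. This extends
$\K_{n,m}\to\mathcal L$ to an exact functor
\[
\Upsilon\colon D^b_{\mathrm{coh}}(\mathcal X\times\mathbb A^1)
=\K_{n,m}\otimes\Perf\kk[z]\longrightarrow\mathcal L
\]
whose image generates. Let $C(E',F')$ be the cone of
$\Hom(E',F')\to\Hom(\Upsilon E',\Upsilon F')$. We claim that
$H^{\leq0}C(E',F')=0$ for all coherent sheaves $E',F'$ on
$\mathcal X\times\mathbb A^1$.

For pullbacks $E[z]$ and $F[z]$ this follows from Step 1. Moreover,
$H^1C(E[z],F[z])$ has a filtration, natural in $F$, which $z$ raises by
one, and $z$ is injective on the associated graded. Extending $C$ by
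filtered colimits in the second variable, the same holds for
quasi-coherent $F$.

Given $F'$, let $F$ be its pushforward to $\mathcal X$, with the
endomorphism $z_F$. There is an exact sequence
\[
0\to F[z]\xrightarrow{\ z-z_F\ }F[z]\to F'\to0 .
\]
The map $z-z_F$ is injective on $H^1C(E[z],F[z])$, because $z_F$ preserves
the filtration. Hence $H^{\leq0}C(E[z],F')=0$.

Finally, $E'$ has a left resolution by pullbacks. As
$\mathcal X\times\mathbb A^1$ has finite homological dimension, $E'$ is a
direct summand of a sufficiently long truncation of this resolution. The
claim follows.

Theorem \ref{thm:BL} now gives
$K_i(\mathcal X\times\mathbb A^1)\cong K_i(\mathcal L)$. The left side is
$K_i(\mathcal X)$ by the homotopy invariance of equivariant $K$-theory
\cite{Th87}.
\end{proof}

\subsection{Categorification of the Heisenberg algebra}

Call a class in $\mathrm{CH}(X\times X)_{\mathbb Q}$ \emph{decomposable} if
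it is a linear combination of external products.

\begin{Corollary}\label{cor:B}
If the diagonal $\Delta$ is decomposable, then $\pi$ is an isomorphism. If
the Chow motive of $X$ is finite-dimensional, the following are equivalent:
\begin{enumerate}
\item $\Delta$ is decomposable;
\item $\pi$ is an isomorphism;
\item $\phi$ is an isomorphism.
\end{enumerate}
\end{Corollary}

\begin{proof}
Assume (1). Then $K_0(X)_\kk=K_0^{\num}(X)_\kk$, and
$K_0(X^r)_\kk=K_0(X)_\kk^{\otimes r}$ for all $r$. For a finite group $G$
acting on a smooth projective variety $Y$ we have
$K_0([Y/G])_\kk\cong(\bigoplus_{g\in G}K_0(Y^g)_\kk)^G$ \cite{Vi}. This
verifies the hypothesis of Corollary \ref{cor:A}, and Theorem \ref{thm:B}
then gives (2). The implication (2)$\Rightarrow$(3) is
\cite[\S8.3]{GKL}.

Assume (3). Then $K_0^{\num}([X^2/S_2])_\kk$ is spanned by objects whose
pullbacks to $X^2$ are sums of external products. The sheaf
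$\mathcal O_\Delta$ is $S_2$-equivariant. Taking the codimension $d$ part
of its Chern character, we get $\Delta=\alpha+\nu$ with $\alpha$
decomposable and $\nu$ numerically trivial. Numerically trivial
endomorphisms of a finite-dimensional motive are nilpotent \cite{Kim,AK}.
The decomposable classes form an ideal under composition, so
$\Delta=\Delta-(\Delta-\alpha)^r$ for large $r$ is decomposable.
\end{proof}

\section{A counterexample}\label{sec:counter}

Let $\V$ be generated by an exceptional pair $(e_0,e_1)$ such that
$A=\Hom^*(e_0,e_1)$ has a basis $w_0,w_1,w_2,w_3$ in degrees $0,0,0,-2$.
Let
\[
\Lambda=\Lambda[\xi_1,\xi_2,\xi_3],\qquad|\xi_1|=|\xi_2|=1,\quad|\xi_3|=-1,
\]
be the exterior algebra with zero differential. We embed $K_0(\Lambda)$
into $K_0(\HV(0))$, and then show that it is large.

\subsection{Three odd bubbles}

Set $u=\Cone(w_0\colon e_0\to e_1)$. The space $\Hom^*(e_1,u)$ is spanned
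by the canonical map $f$. Let $g\colon u\to Se_1$ be its Serre dual. The
defining triangle of $u$ gives
\[
\Hom^*(u,e_1)=(A/w_0)[-1],\qquad
B:=\End^*(u)=\kk\oplus\mathfrak m,\qquad
\mathfrak m=f\circ\Hom^*(u,e_1).
\]
Thus $\mathfrak m^2=0$, and $\mathfrak m$ has a basis $m_1,m_2,m_3$ in
degrees $1,1,-1$.

We have $Se_1\cong\Cone(A\otimes e_0\to e_1)$, and up to a scalar $g$ is
induced by $\kk w_0\subset A$. So precomposition with $g$ is the map
\[
\Hom^*(Se_1,e_1)=(\End_\kk(A)/\id)[-1]\longrightarrow(A/w_0)[-1]
\]
of evaluation at $w_0$. It is surjective, so we can choose homogeneous
$\alpha_i\colon Se_1\to e_1$ with $f\circ\alpha_i\circ g=m_i$. Define
clockwise bubbles
\[
\beta_i\colon\one\xrightarrow{\ \kappa\ }\PP_{Se_1}\QQ_{e_1}
\xrightarrow{\ \alpha_i\ }\PP_{e_1}\QQ_{e_1}\longrightarrow\one .
\]
Composing Lemma \ref{lem:kappa} with the last two maps, and adjusting the
signs of the $\alpha_i$, gives the bubble slide
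\begin{equation}\label{eq:slide}
\beta_i\PP_u=\PP_u\beta_i+\PP_{m_i}.
\end{equation}

\begin{Lemma}\label{lem:Lambda}
There is an exact functor $\Perf\Lambda\to\cH$ which sends $\Lambda$ to
$\one$ and $\xi_i$ to $\beta_i$.
\end{Lemma}

\begin{proof}
As a quotient of $\Perf\E$ by a two-sided ideal, $\cH$ is a $\kk$-linear
monoidal $\infty$-category \cite[Proposition~2.2.1.9]{HA}. Hence
$\End_\cH(\one)$ is an $E_2$-algebra.

In characteristic $0$, the cohomology of a free $E_2$-algebra is a free
Gerstenhaber algebra \cite{Coh}. On one odd generator $\xi$ this is
$\kk\oplus\kk\xi$, since $\xi^2$ and $[\xi,\xi]$ vanish by symmetry. The
free algebra is graded by powers of $\xi$, so as an associative algebra it
is quasi-isomorphic to $\Lambda[\xi]$. Thus each $\beta_i$ extends to a map
of associative algebras $\Lambda[\xi_i]\to\End_\cH(\one)$. The monoidal
structure combines the three into a map from their tensor product
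$\Lambda$.
\end{proof}

\subsection{Detection on the Fock space}

\begin{Proposition}\label{prop:retract}
The map $K_0(\Lambda)\to K_0(\HV(0))$ is injective.
\end{Proposition}

\begin{proof}
Let $\cH^{(m)}$ be the thick subcategory generated by the words
$\PP^j\QQ^j$ with $j\leq m$. These subcategories exhaust the weight $0$
part of $\cH$. So it suffices to prove injectivity into $K_0(\cH^{(m)})$
for each $m$. Fix $N\geq m+3$.

Let $u^{(N)}\in\Perf\sym^N\V$ be the image of the symmetriser on
$u^{\otimes N}$, and let $R$ be its endomorphism DG algebra. Then
$H^*R=\Sym^NB$. Consider the exact functor to right $R$-modules
\[
\Omega(Y)=\Hom\bigl(u^{(N)},\Phi_N(Y)u^{(N)}\bigr).
\]
We have $\Omega(\one)=R$. The bubble $\beta_i$ acts by zero on $\sym^0\V$,
since it factors through a word ending in $\QQ$. By \eqref{eq:slide} it
therefore acts on $u^{\otimes N}$ by
$\sum_{l=1}^N1^{\otimes l-1}\otimes m_i\otimes1^{\otimes N-l}$. As
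$\mathfrak m$ is odd, three-dimensional and of square zero, these elements
define an isomorphism
\begin{equation}\label{eq:stable}
\Lambda\cong\Sym^NB\qquad\text{whenever }N\geq3 .
\end{equation}
So $\Omega$ restricts to an equivalence $\Perf\Lambda\to\Perf R$. It
remains to show that $\Omega$ sends all of $\cH^{(m)}$ to perfect modules.

Let $Y=\PP_{b_1}\cdots\PP_{b_j}\QQ_{a_1}\cdots\QQ_{a_j}$ with $j\leq m$.
The Heisenberg relation gives
$\QQ_au^{(N)}\cong\Hom(a,u)\otimes u^{(N-1)}$. Therefore
\[
H^*\Omega(Y)=C\otimes\Sym^{N-j}B,\qquad
C=\bigotimes_{l=1}^j\Hom^*(a_l,u)\otimes\Hom^*(u,b_l).
\]
The generator $\xi_i$ acts on the right as the sum of its actions on $C$
and on $\Sym^{N-j}B$. Since $N-j\geq3$, the second factor is free of rank
one over $\Lambda$ by \eqref{eq:stable}. The finite-dimensional
$\Lambda$-module $C$ has a filtration with trivial quotients. So
$H^*\Omega(Y)$ is free of finite rank over $H^*R$, and $\Omega(Y)$ is
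perfect.
\end{proof}

\subsection{The extra classes}

\begin{Lemma}\label{lem:K0}
The group $K_0(\Lambda)$ has a direct summand isomorphic to
\[
D=\kk[s^{\pm1},t^{\pm1}]\big/
\bigl(\kk[s^{\pm1},t]+\kk[s,t^{\pm1}]\bigr).
\]
\end{Lemma}

\begin{proof}
The perfect complexes on $\mathbb A^2$ supported at the origin are
generated by the skyscraper sheaf, whose endomorphism DG algebra is
$\Lambda[\xi_1,\xi_2]$. Apply the localisation sequence twice. It shows
that the nonconnective $K$-theory of $\Lambda$ is the total fibre of the
square of spectra $K(C\otimes\Lambda[\xi_3])$, where $C$ runs through
\[
\kk[s,t],\quad\kk[s^{\pm1},t],\quad\kk[s,t^{\pm1}],\quad
\kk[s^{\pm1},t^{\pm1}].
\]
There is a natural splitting
$K(C\otimes\Lambda[\xi_3])=K(C)\oplus\widetilde K(C)$. The algebra
$C\otimes\Lambda[\xi_3]$ is connective, with $\pi_0=\pi_1=C$. By
Waldhausen's computation of the first relative $K$-group
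\cite[Proposition~1.2]{Wa}, and by \cite[Theorem~9.53]{BGT} in negative
degrees, $\pi_i\widetilde K(C)=0$ for $i\leq1$ and
$\pi_2\widetilde K(C)\cong C$, naturally in $C$.

Hence $\pi_2$ of the total cofibre of the square $\widetilde K(C)$ is $D$.
This group is $\pi_0$ of the total fibre.
\end{proof}

\begin{Theorem}\label{thm:C}
The map $\phi$ is an isomorphism, and the cokernel of $\pi$ is
infinite-dimensional already on $\HV(0)$.
\end{Theorem}

\begin{proof}
The objects $e_0^{\otimes i}\otimes e_1^{\otimes N-i}$ generate $\sym^N\V$.
They are semiorthogonal, with endomorphism algebras
$\kk[S_i\times S_{N-i}]$. So $\Perf\sym^N\V$ has a full exceptional
collection indexed by the pairs of partitions of total size $N$. Their
number is $\dim F^N_\V$, so the injective map $\phi$ is an isomorphism.
There are no nonzero numerically trivial classes on $\sym^N\V$, and thus
$K_0^{\num}(\HV,\kk)=K_0(\HV)\otimes\kk$.

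By Proposition \ref{prop:retract} and Lemma \ref{lem:K0}, the group
$K_0(\HV(0))$ contains $D$. This group is divisible and torsion-free of
infinite rank. Each $K_0(\K_{N,N})$ is free abelian, so each $\Phi_N$ kills
$D$. By Lemma \ref{lem:inj}, the subspace $D\otimes_{\mathbb Z}\kk$ meets
the image of $\Xi_0\otimes\kk$ in zero. That image contains the image of
$\pi$, because $H_\V$ is spanned by normally ordered monomials. Hence
$D\otimes_{\mathbb Z}\kk$ embeds into the cokernel of $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et
structures mono\"\i dales}, Rend. Sem. Mat. Univ. Padova \textbf{108}
(2002).

\bibitem{BFK} P.~Belmans, L.~Fu and A.~Krug, \emph{Hochschild cohomology of
Hilbert schemes of points on surfaces}, arXiv:2309.06244.

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17}
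(2013).

\bibitem{BSW1} J.~Brundan, A.~Savage and B.~Webster, \emph{The degenerate
Heisenberg category and its Grothendieck ring}, arXiv:1812.03255.

\bibitem{BSW2} J.~Brundan, A.~Savage and B.~Webster, \emph{Foundations of
Frobenius Heisenberg categories}, J. Algebra \textbf{578} (2021),
arXiv:2007.01642.

\bibitem{BL} R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular
coconnective algebras}, Selecta Math. \textbf{29} (2023), arXiv:2112.14723.

\bibitem{CL} S.~Cautis and A.~Licata, \emph{Heisenberg categorification and
Hilbert schemes}, Duke Math. J. \textbf{161} (2012).

\bibitem{Coh} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces,
$n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math.
533, Springer, 1976.

\bibitem{CSV} K.~Coulembier, R.~Street and M.~van den Bergh, \emph{Freely
adjoining monoidal duals}, arXiv:2004.09697.

\bibitem{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra
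\textbf{272} (2004).

\bibitem{Gro} I.~Grojnowski, \emph{Instantons and affine algebras I}, Math.
Res. Lett. \textbf{3} (1996).

\bibitem{GKL} \'A.~Gyenge, C.~Koppensteiner and T.~Logvinenko, \emph{The
Heisenberg category of a category}, Mem. Amer. Math. Soc.,
arXiv:2105.13334.

\bibitem{GL} \'A.~Gyenge and T.~Logvinenko, \emph{The Heisenberg algebra of
a vector space and Hochschild homology}, arXiv:2511.03649.

\bibitem{IK} V.~Ivanov and S.~Kerov, \emph{The algebra of conjugacy classes
in symmetric groups and partial permutations}, J. Math. Sci. \textbf{107}
(2001).

\bibitem{Kh} M.~Khovanov, \emph{Heisenberg algebra and a graphical
calculus}, Fund. Math. \textbf{225} (2014).

\bibitem{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in
some sense}, Math. Ann. \textbf{331} (2005).

\bibitem{Krug} A.~Krug, \emph{Symmetric quotient stacks and Heisenberg
actions}, Math. Z. \textbf{288} (2018).

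\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of
points on projective surfaces}, Ann. of Math. \textbf{145} (1997).

\bibitem{RS} D.~Rosso and A.~Savage, \emph{A general approach to Heisenberg
categorification via wreath product algebras}, Math. Z. \textbf{286}
(2017).

\bibitem{SS} S.~Sam and A.~Snowden, \emph{Stability patterns in
representation theory}, Forum Math. Sigma \textbf{3} (2015).

\bibitem{Th87} R.~Thomason, \emph{Algebraic $K$-theory of group scheme
actions}, Ann. of Math. Stud. 113, Princeton, 1987.

\bibitem{Th97} R.~Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem{Vi} A.~Vistoli, \emph{Higher equivariant $K$-theory for finite
group actions}, Duke Math. J. \textbf{63} (1991).

\bibitem{Wa} F.~Waldhausen, \emph{Algebraic $K$-theory of topological
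spaces I}, Proc. Sympos. Pure Math. 32, Amer. Math. Soc., 1978.

\end{thebibliography}

\end{document}
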